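\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}

\title{Secure Source Coding with a Helper\\ and an Informed Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice must convey an i.i.d.\ source $X^n$ losslessly to Bob over a public link. A helper, Helen, sees a correlated source $Y^n$ and has a private rate-limited link to Bob. The eavesdropper, Eve, sees Alice's message and side information $Z^n$. The best equivocation is known when $Z^n$ is absent and when Helen's rate is unlimited. The general problem has been open since it was posed by G\"und\"uz, Erkip and Poor in 2008. We prove two results. First, we determine the rate-equivocation tradeoff exactly at every nondegenerate operating point of the helper, provided that Eve's observation is a sufficiently noisy version of the optimal description of $Y$. Slepian-Wolf binning is then optimal. This covers binary symmetric sources at every helper rate below one bit. The converse shows that Eve's observation can be simulated from any nearly optimal helper message. Second, we show that the general problem has no computable solution: no algorithm approximates the optimal equivocation to within any fixed number of bits. This holds even if Alice's rate is unconstrained and $X\to Y\to Z$ is a Markov chain. The proof matches codes of block length $n$ with $n$-dimensional entangled strategies for a nonlocal game, and applies $\mathrm{MIP}^*=\mathrm{RE}$.
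\end{abstract}

\section{Introduction}
Shannon \cite{Shannon} measured secrecy by the equivocation of an adversary. Wyner \cite{Wiretap} and Csisz\'ar and K\"orner \cite{CK} showed that a legitimate receiver can turn a better observation into equivocation, and they determined how much. In source coding, the better observation is side information, which often has to be delivered by a third party at a limited rate.

This paper studies the basic model of that kind. Alice sends $X^n$ to Bob over a link that Eve can read, and Helen privately sends Bob a description of $Y^n$. Tandon, Ulukus and Ramchandran \cite{TUR} solved the case in which Eve sees only Alice's message. They found that the code of Ahlswede and K\"orner \cite{AK} and Wyner \cite{Wyner}, designed without regard to secrecy, is already optimal. Here Eve also has side information $Z^n$.

Two questions arise. Does the classical code remain optimal against such an eavesdropper? When it does not, what is the optimal tradeoff? We answer the first question affirmatively for weak eavesdroppers. We show that the second has no general answer that can be evaluated by an algorithm.

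\medskip\noindent\textbf{Related Work}:
Prabhakaran and Ramchandran \cite{PR} solved the problem with uncoded side information at Bob. G\"und\"uz, Erkip and Poor \cite{GEP} introduced the present model and gave inner and outer bounds. These differ by a long Markov chain condition, and \cite{TUR} points out the gap. Villard and Piantanida \cite{VP} refined the bounds and allowed distortion. Their inner bound is tight when Bob has uncoded side information and when he must recover both sources. We know of no earlier exact solution for a class of sources with a noisy rate-limited helper, an informed eavesdropper and positive equivocation.

Li \cite{Li} proved that network coding is undecidable. Recent preprints prove uncomputability of the capacity of Gaussian networks \cite{GaussNet} and of the quantum capacity \cite{Quantum}. The latter also rests on the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, which it uses through permutation tests. Our network has four terminals, and our reduction works through conditional covariance matrices.

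We borrow several ideas. The graph of a game is from \cite{MRV}, and its behavior under approximation is studied in \cite{MSSV}. Lemma \ref{L:pert} is a second-order perturbation argument of Schrieffer-Wolff type \cite{BDL}. The envelope description of optimal test channels is due to Witsenhausen and Wyner \cite{WW}. The letter-by-letter correction in our converse is in the spirit of the couplings in \cite{Marton,PW}.

\medskip\noindent\textbf{Summary of Main Results}:
Section \ref{S:weak} gives the exact tradeoff against a weak eavesdropper. The equivocation is $I(X;V^*)-I(X;Z)$, where $V^*$ is the helper's optimal description in the absence of Eve. Section \ref{S:general} shows that the optimal equivocation is uncomputable in general. It follows that the inner bound of \cite{GEP} is not tight at any fixed block length, and that no computable bound can replace it. Section \ref{S:example} treats binary symmetric sources.

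\section{Main Results}
\subsection{Problem Statement}
The triple $(X^n,Y^n,Z^n)$ is i.i.d.\ with law $p(x,y,z)$ on a finite alphabet. Alice sends $J_x=f_x(X^n)$, Helen sends $J_y=f_y(Y^n)$, and Bob estimates $X^n$ from $(J_x,J_y)$. A triple $(R_x,R_y,\Delta)$ is achievable if, for every $\gamma>0$, some code has rates at most $R_x+\gamma$ and $R_y+\gamma$, error probability at most $\gamma$, and
\[
\tfrac1n H(X^n|J_x,Z^n)\ge\Delta-\gamma .
\]
Let $\Delta(R_y)$ be the supremum of the $\Delta$ that are achievable with helper rate $R_y$ and some $R_x$. These notions depend only on $p(x,y)$ and $p(x,z)$. Our converses also allow private randomization at the encoders. Logarithms are natural except in Section \ref{S:example}.

\subsection{Weak Eavesdropper}\label{S:weak}
Assume $p(x,y)>0$ for all $x,y$, and let $W(x|y)=p(x|y)$. For a distribution $\pi$ on $\mathcal Y$, write $\pi W$ for the induced distribution on $\mathcal X$, and put
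\[
\psi(\pi)=H(\pi W)-\lambda H(\pi).
\]
A test channel maximizes $I(X;V)-\lambda I(Y;V)$ when its posteriors lie on an affine function supporting $\psi$ from below \cite{WW}. We require this contact to be nondegenerate.

\begin{Def}\label{D:reg}
Let $V^*$ be obtained from $Y$ through a test channel and take each value in a finite set $\cV$, $|\cV|\ge2$, with positive probability. Let $\pi_v$ be the law of $Y$ given $V^*=v$. We call $V^*$ \emph{regular} if:
\begin{enumerate}
\item the $\pi_v$ are affinely independent, and the $\pi_vW$ are distinct;
\item for some $\lambda\in(0,1)$, $\gamma>0$ and affine $\ell$, we have $\psi(\pi_v)=\ell(\pi_v)$ for all $v$, and
\begin{align}
\psi(\pi)-\ell(\pi)\ge\gamma\min_v D(\pi\|\pi_v)\qquad\text{for all }\pi.\label{growth}
\end{align}
\end{enumerate}
\end{Def}

\begin{Theo}\label{T:weak}
Let $V^*$ be regular. There is $\theta_0>0$, depending only on the law of $(X,Y,V^*)$, with the following property. Suppose that
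\begin{align}
p(z|x)=\sum_v p(v|x)L(z|v),\qquad |L(z|v)-q(z)|\le\theta_0\,q(z)\quad\text{for all }v,z,\label{weak}
\end{align}
for some channel $L$ and distribution $q$. Then, at $R_y=I(Y;V^*)$, the triple $(R_x,R_y,\Delta)$ is achievable if and only if
\begin{align}
R_x&\ge H(X|V^*),\\
\Delta&\le I(X;V^*)-I(X;Z).
\end{align}
\end{Theo}
The Appendix contains the proof. Achievability is by binning. The converse has three parts:
\begin{enumerate}
\item An arbitrary helper message is assigned a deficit $d$, its distance from optimality in the problem without Eve.
\item The message is turned into the output of an exactly memoryless channel with input $X^n$. This needs only $O(d)$ additional nats of information about the sources.
\item Eve's observation is a very noisy version of that output. The noise shrinks the $O(d)$ term below $d$, so the helper cannot gain by departing from $V^*$.
\end{enumerate}

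\begin{Remark}\label{R:rank}
If the matrix $p(v|x)$ has rank $|\mathcal X|$, as it does for binary $X$, then (\ref{weak}) holds for every sufficiently noisy channel from $X$ to $Z$. Indeed, write $p(z|x)=p(z)(1+e_z(x))$ and let $R$ be a right inverse of that matrix. If all $|e_z(x)|$ are small enough, take $q(z)=p(z)$ and $L(z|v)=p(z)(1+(Re_z)(v))$.
\end{Remark}

\subsection{General Eavesdropper}\label{S:general}
Suppose that $X\to Y\to Z$ is a Markov chain. With unlimited helper rate, the optimal equivocation is $I(X;Y)-I(X;Z)$ \cite{GEP}. A rate limit on the helper changes the situation completely.

\begin{Theo}\label{T:hard}
Fix $c>0$ and $\kappa>0$. There is no algorithm that, given a positive rational distribution $p(x,y)p(z|y)$ on finite alphabets with $I(X;Z)\le\kappa I(X;Y)$ and a rational $R_y\ge0$, always returns a number within $c$ of $\Delta(R_y)$.
\end{Theo}
The proof, in the Appendix, encodes the halting problem as follows:
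\begin{enumerate}
\item $X$ and $Y$ are finely quantized, weakly correlated Gaussian vectors in $\mathbb R^m$.
\item Helen describes a subspace of $\mathbb R^m\otimes\mathbb R^n$, and Alice reveals the complementary part of her source. The equivocation minus the cost of Helen's rate is then a quadratic function of the projection onto that subspace. We prove that arbitrary codes do no better, to leading order and uniformly in $n$.
\item For suitable covariances, the best projection is an $n$-dimensional entangled strategy for a prescribed game.
\end{enumerate}

\begin{Cor}
Any function of $(p,R_y)$ that can be computed to arbitrary precision differs from $\Delta(R_y)$ by an unbounded amount on sources with $X\to Y\to Z$.
\end{Cor}
This applies to the convexified inner bound of \cite{GEP} on blocks of any fixed length, and to every computable outer bound.

\begin{Remark}
The alphabets are part of the input in Theorem \ref{T:hard}. The theorem does not exclude formulas that cannot be evaluated, such as the multi-letter expression in Lemma \ref{L:multi}, or formulas with unbounded auxiliary alphabets as in \cite{LiFO}. Since $\kappa$ is arbitrary, condition (\ref{weak}) cannot be replaced by a universal bound on $I(X;Z)/I(X;Y)$ that is valid for all sources and rates.
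\end{Remark}

\section{Example: Binary Symmetric Sources}\label{S:example}
Let $Y$ be a uniform bit, let $X=Y\oplus\mathrm{Ber}(\delta)$ with $0<\delta<1/2$, and let $Z=X\oplus\mathrm{Ber}(q)$. Fix $0<R_y<1$ bit and put $\alpha=h^{-1}(1-R_y)\in(0,1/2)$. Here $h$ is the binary entropy function, and $*$ denotes binary convolution. We claim that there is $q_0<1/2$, depending on $\delta$ and $R_y$, such that for $q_0\le q\le1/2$ the achievable pairs are exactly
\begin{align}
R_x\ge h(\delta*\alpha),\qquad \Delta\le h(q)-h(\delta*\alpha).\label{binary}
\end{align}
At $q=1/2$ this is the region obtained in \cite{TUR} from Mrs.\ Gerber's lemma \cite{MGL}.

By Theorem \ref{T:weak} and Remark \ref{R:rank}, it suffices to show that $V^*=Y\oplus\mathrm{Ber}(\alpha)$ is regular. The first condition is clear. Parametrize $\pi$ by $u=1-2\pi(1)$, and let $r=1-2\delta$ and $u_0=1-2\alpha$. The function $\psi$ is even in $u$. On $(0,1)$, in nats,
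\[
\psi'(u)=(\lambda-g(u))\artanh u,\qquad g(u)=\frac{r\artanh(ru)}{\artanh u}.
\]
We have $u(\ln g)'(u)=e(ru)-e(u)$, where $e(u)=u/((1-u^2)\artanh u)$. Since $e(\tanh y)=\sinh(2y)/(2y)$ is strictly increasing, $g'<0$.

Take $\lambda=g(u_0)\in(0,1)$. Then $\psi$ attains its minimum exactly at $\pm u_0$, and $\psi''(u_0)>0$. Hence $\psi-\min\psi$ dominates a multiple of the squared distance to $\{\pm u_0\}$. Also $D(\pi\|\pi_v)$ is at most a multiple of the squared distance to $\pi_v$. This proves (\ref{growth}) with constant $\ell$.

\section{Conclusions}
We studied lossless source coding with a private helper and an eavesdropper who has side information. At regular operating points, the classical code stays exactly optimal against all sufficiently weak eavesdroppers of the form (\ref{weak}). In general the optimal equivocation cannot be computed, even approximately and even for degraded sources, so exact solutions must be sought for particular classes of sources. Our threshold $\theta_0$ is not optimized and depends on the helper's rate. In particular, we have not settled the binary example for $\delta<q<q_0$.

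\section{Appendix}
\subsection{A Multi-Letter Expression}
Call $(U,V)$ \emph{admissible} at length $n$ if $U$ and $V$ are finite-valued and are obtained from $X^n$ and $Y^n$, respectively, through independent channels. For $\lambda\in(0,1)$, define
\[
\Psi(U,V)=I(X^n;V|U)-I(X^n;Z^n|U)-\lambda I(Y^n;V),\qquad G_\lambda=\sup_{n,U,V}\frac{\Psi(U,V)}n\ge0 .
\]

\begin{Lem}\label{L:multi}
$\sup_{R\ge0}[\Delta(R)-\lambda R]=G_\lambda$.
\end{Lem}
\emph{Proof.} For any code,
\[
H(X^n|J_x,Z^n)=I(X^n;J_y|J_x)-I(X^n;Z^n|J_x)+H(X^n|J_x,J_y).
\]
The last term is controlled by Fano's inequality, and $I(Y^n;J_y)/n$ is at most Helen's rate. This gives ``$\le$''. By \cite[Theorem 3.1]{GEP}, for $(U,V)$ admissible at length one, equivocation $I(X;V|U)-I(X;Z|U)$ is achievable with $R_y=I(Y;V)$ and $R_x=H(X)$. Applying this to blocks of $n$ letters gives ``$\ge$''. \hfill$\square$

\begin{Lem}\label{L:cont}
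If $p'\ge(1-\delta)p$ pointwise, then
\[
G_\lambda(p')\le G_\lambda(p)+3\big[h(\delta)+\delta\log(|\mathcal X||\mathcal Y||\mathcal Z|)\big].
\]
\end{Lem}
\emph{Proof.} Write $p'=(1-\delta)p+\delta p''$. Let $T_i$ be a blank if letter $i$ is drawn from $p$, and the letter itself otherwise. Conditioning on $T^n$ changes each term of $\Psi$ by at most $H(T^n)$. Given $T^n$, the pair $(U,V)$ is admissible for the letters drawn from $p$. \hfill$\square$

\subsection{Proof of Theorem \ref{T:weak}}
\subsubsection{Achievability}
By \cite{AK,Wyner}, the rates $H(X|V^*)+\gamma$ and $I(Y;V^*)+\gamma$ suffice for lossless reconstruction. For such a code,
\[
H(X^n|J_x,Z^n)\ge nH(X|Z)-H(J_x)\ge n[I(X;V^*)-I(X;Z)-\gamma].
\]

\subsubsection{Converse}
Take $\lambda,\gamma,\ell$ from Definition \ref{D:reg}. For $V$ obtained from $Y^n$, define its deficit
\begin{align*}
d(V)&=n[I(X;V^*)-\lambda I(Y;V^*)]-[I(X^n;V)-\lambda I(Y^n;V)]\\
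&=H(X^n|V)-\lambda H(Y^n|V)-n\ell(p_Y).
\end{align*}
We will prove that $d(V)\ge0$ and that, for suitable $\theta_0$, every admissible pair satisfies
\begin{align}
I(U;Z^n)\le I(U;V)+d(V).\label{key}
\end{align}
This implies the converse. Indeed,
\begin{align*}
\Psi(U,V)&=I(X^n;V)-\lambda I(Y^n;V)-nI(X;Z)+I(U;Z^n)-I(U;V)\\
&\le n[I(X;V^*)-\lambda I(Y;V^*)-I(X;Z)],
\end{align*}
so Lemma \ref{L:multi} gives the bound on $\Delta$. The bound on $R_x$ follows from $d(J_y)\ge0$ and $H(J_x)\ge H(X^n|J_y)-H(X^n|J_x,J_y)$.

Fix $(U,V)$ and write $d=d(V)$. Below, $C$ denotes constants that depend only on the law of $(X,Y,V^*)$, and $\|\cdot\|$ is the $\ell_1$ norm.

\medskip\noindent\emph{Step 1: Two expressions for the deficit.}
Let $\nu_i$ be the conditional law of $Y_i$ given $(V,Y^{i-1})$. Then $\nu_iW$ is the law of $X_i$ given $(V,Y^{i-1},X^{i-1})$, and the chain rule gives
\begin{align}
d=\sum_i\E(\psi-\ell)(\nu_i)+\sum_iI(X_i;Y^{i-1}|V,X^{i-1}).\label{d1}
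\end{align}
In particular, $d\ge0$. Next let $T_i=(Y^{i-1},X_{i+1}^n)$. Telescoping gives
\[
H(X^n|V)-H(Y^n|V)=\sum_i[H(X_i|V,T_i)-H(Y_i|V,T_i)].
\]
Adding $(1-\lambda)H(Y^n|V)-n\ell(p_Y)$ to both sides, we obtain
\begin{align}
d&=\sum_i\E(\psi-\ell)(p_{Y_i|V,T_i})+(1-\lambda)\sum_iI(Y_i;X_{i+1}^n|V,Y^{i-1})\nonumber\\
&\ge(1-\lambda)\sum_iI(Y_i;X_{i+1}^n|V,Y^{i-1}).\label{d2}
\end{align}

\medskip\noindent\emph{Step 2: Labels.}
Let $s_i\in\cV$ minimize $D(\nu_i\|\pi_v)$. This label is a function of $(V,Y^{i-1})$. By (\ref{growth}) and (\ref{d1}),
\begin{align}
\sum_i\E D(\nu_i\|\pi_{s_i})\le d/\gamma.\label{lab}
\end{align}
Let $\hat\nu_i$ be the law of $X_i$ given $(V,X^{i-1})$, and let $\hat s_i$ minimize $\|\hat\nu_i-\pi_vW\|$. The $\pi_vW$ are distinct, so $\hat s_i\ne s_i$ forces $\|\hat\nu_i-\pi_{s_i}W\|$ to exceed a positive constant. The second sum in (\ref{d1}) equals $\sum_i\E D(\nu_iW\|\hat\nu_i)$. Pinsker's inequality therefore gives
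\begin{align}
\sum_i\Pr(\hat s_i\ne s_i)\le C\sum_i\E\big[\|\hat\nu_i-\nu_iW\|^2+\|\nu_i-\pi_{s_i}\|^2\big]\le Cd.\label{pred}
\end{align}

\medskip\noindent\emph{Step 3: Noisy labels carry little new information.}
Let $Q_\theta(a|v)=\theta1\{a=v\}+(1-\theta)/|\cV|$, where $\theta\in(0,1/2]$ is a constant chosen in Step 4. Draw $A_i\sim Q_\theta(\cdot|s_i)$ with fresh randomness, and put $V'=(V,A^n)$. Since $\hat s_i$ is a function of $(V,X^n)$, (\ref{pred}) gives
\[
I(Y^n;A^n|V,X^n)\le\sum_i\E D\big(Q_\theta(\cdot|s_i)\|Q_\theta(\cdot|\hat s_i)\big)\le Cd.
\]
The variable $V'$ is obtained from $Y^n$, so
\[
0\le d(V')=d-(1-\lambda)I(Y^n;A^n|V)+I(Y^n;A^n|V,X^n).
\]
Consequently,
\begin{align}
I(Y^n;A^n|V)\le Cd,\qquad d(V')\le Cd.\label{cheap}
\end{align}
Now use (\ref{lab}), (\ref{cheap}), and (\ref{d2}) for $V'$:
\begin{align}
\sum_i\E D(p_{Y_i|V',T_i}\|\pi_{s_i})&=\sum_i\E D(\nu_i\|\pi_{s_i})+I(Y^n;A^n|V)\nonumber\\
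&\quad+\sum_iI(Y_i;X_{i+1}^n|V',Y^{i-1})\le Cd.\label{post}
\end{align}

\medskip\noindent\emph{Step 4: The noisy labels are nearly memoryless.}
For a law $\mu$ of a pair $(s,Y)$ on $\cV\times\mathcal Y$, generate $X$ from $Y$ through $W$ and $A$ from $s$ through $Q_\theta$. Write $O=(X,A)$. Let $\mu^*$ be the law of $(V^*,Y)$, and put
\[
u(\mu)=\E_\mu D(\mu_{Y|s}\|\pi_s),\qquad f(\mu)=D(\mu_Y\|p_Y).
\]
We claim that, for small enough $\theta$ and all $\mu$,
\begin{align}
D(\mu_O\|\mu^*_O)\le f(\mu)+u(\mu).\label{single}
\end{align}
By Pinsker's inequality, $\|\sum_v(\mu_s(v)-\mu^*_s(v))\pi_v\|\le\sqrt{2u}+\sqrt{2f}$. Affine independence then gives $\|\mu-\mu^*\|^2\le C(u+f)$.

Since $W$ is positive, it is a nontrivial mixture of a constant channel and another channel. Hence $D(\mu_X\|p_X)\le\eta_0f$ for a constant $\eta_0<1$. Positivity also gives $\|\mu_{s|X=x}-\mu^*_{s|X=x}\|\le C\|\mu-\mu^*\|$. The two conditional laws of $A$ differ by $\theta$ times this difference, and their entries are at least $1/(2|\cV|)$. Bounding divergence by $\chi^2$, we get
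\[
D(\mu_O\|\mu^*_O)\le\eta_0f+C_0\theta^2(u+f),
\]
where $C_0$ does not depend on $\theta$. Fixing $\theta$ with $\eta_0+C_0\theta^2\le1$ proves (\ref{single}).

Let $O_i=(X_i,A_i)$ and $T_i'=(Y^{i-1},O_{i+1}^n)$. Since $Y^n$ is i.i.d., telescoping gives
\[
D\big(p_{O^n}\|(\mu_O^*)^n\big)=\sum_i\E\big[D(p_{O_i|T_i'}\|\mu^*_O)-D(p_{Y_i|T_i'}\|p_Y)\big].
\]
Given $T_i'$, the variable $O_i$ is generated from $(s_i,Y_i)$ as above, so (\ref{single}) applies. Moreover, $(s_i,T_i')$ is a function of $(V',T_i)$. By convexity and (\ref{post}),
\begin{align}
D\big(p_{O^n}\|(\mu_O^*)^n\big)\le\sum_i\E D(p_{Y_i|s_i,T_i'}\|\pi_{s_i})\le Cd.\label{near}
\end{align}

\medskip\noindent\emph{Step 5: Exact correction.}
Let $r_i$ be the law of $A_i$ given $(X^n,A^{i-1})$, and let $r_i^*=\mu^*_{A|X}(\cdot|X_i)$. By (\ref{near}), $\sum_i\E\|r_i-r_i^*\|^2\le Cd$. Put $\theta'=1/(2|\cV|)$. With fresh randomness, draw $B_i$ from
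\[
Q_{\theta'}(\cdot|A_i)+\theta'(r_i^*-r_i).
\]
This is a probability distribution, since its entries sum to one and are at least $1/(4|\cV|)$.

Given $(X^n,A^{i-1},B^{i-1})$, the variable $A_i$ has law $r_i$, so $B_i$ has law $r_i^*Q_{\theta'}$. Thus $B^n$ is exactly the output of a memoryless channel with input $X^n$, namely $p(v|x)$ followed by $Q_{\theta\theta'}$. Comparing the law used to draw $B_i$ with $Q_{\theta'}(\cdot|A_i)$ gives
\[
I(U;B^n|V,A^n)\le C\sum_i\E\|r_i-r_i^*\|^2\le Cd.
\]
Also $I(U;A^n|V)\le I(Y^n;A^n|V)\le Cd$. Therefore, for a constant $C_1\ge1$,
\begin{align}
I(U;B^n)\le I(U;V,A^n,B^n)\le I(U;V)+C_1d.\label{sim}
\end{align}

\medskip\noindent\emph{Step 6: Eve's observation.}
Let $\bar L$ be the average of the rows of $L$, and let $L'=\bar L+(L-\bar L)/(\theta\theta')$. By (\ref{weak}), $L'(z|v)\ge(1-\eta)q(z)$ with $\eta=3\theta_0/(\theta\theta')$. Choose $\theta_0$ so that $\eta=1/C_1$. Then $L'$ is a channel, and $Q_{\theta\theta'}$ followed by $L'$ equals $L$.

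We may thus generate $Z^n$ from $B^n$ through $L'$. This channel can be implemented by keeping each letter with probability $\eta$ and processing what is kept. Let $\mathcal S$ be the set of kept positions. The $B_i$ are independent, so
\[
I(U;Z^n)\le\E_{\mathcal S}\,I(U;B_{\mathcal S})\le\E_{\mathcal S}\sum_{i\in\mathcal S}I(U;B_i|B^{i-1})=\eta I(U;B^n).
\]
Together with (\ref{sim}), this proves (\ref{key}). \hfill$\square$

\subsection{Proof of Theorem \ref{T:hard}}
Projections are orthogonal projections. We write $\tau$ for the normalized trace, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_1$ for the trace norm. Every implied constant below is independent of $n$ and has an upper bound computable from the indicated data.

\subsubsection{From the Halting Problem to Projections}
We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in its synchronous form (see also \cite{MSSV}). From a Turing machine one can compute a two-player game, with finite question set $\mathcal Q$ and answer set $\mathcal A$, such that:
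\begin{itemize}
\item If the machine halts, there are finite-dimensional projections $e_{q,a}$ with $\sum_ae_{q,a}=I$ and $e_{q,a}e_{q',a'}=0$ whenever $(q,q')$ is asked with positive probability and $(a,a')$ is rejected.
\item Otherwise, every finite-dimensional entangled strategy wins with probability at most $1/2$.
\end{itemize}
Form a graph on the pairs $(q,a)$. Join two distinct pairs if they share a question, or if they are rejected together, in either order, on an asked pair of questions. Delete each pair that is rejected together with itself in this way, and set $e_{q,a}=0$ for it. With $\mathcal E$ the edge set, define
\[
\beta=\sup\Big\{\sum_x\tau(e_x)-2\sum_{xy\in\mathcal E}\tau(e_xe_y)\Big\},
\]
where the supremum is over all $n$ and all real $n\times n$ projections $e_x$.

\begin{Lem}\label{L:game}
If the machine halts, $\beta=|\mathcal Q|$. Otherwise, $\beta\le|\mathcal Q|-(16|\mathcal A|^2)^{-2}$.
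\end{Lem}
\emph{Proof.} Put $E_q=\sum_ae_{q,a}$. The objective equals
\[
|\mathcal Q|-\sum_q\tau((I-E_q)^2)-2\sum\tau(e_xe_y),
\]
where the last sum is over edges joining different questions. Identifying $\mathbb C^n$ with $\mathbb R^{2n}$ proves the first claim.

Suppose the objective is at least $|\mathcal Q|-\delta$, where $\delta\le1$. Let $\bar E_q=\max(E_q,I)$, by functional calculus. The operators $\bar E_q^{-1/2}e_{q,a}\bar E_q^{-1/2}$ form a measurement once $(I-E_q)_+$ is added to one of them. Each resulting operator is within $3\sqrt\delta$ of $e_{q,a}$ in the norm $\tau(\cdot^2)^{1/2}$.

On each edge, $\tau(e_xe_y)\le2\sqrt\delta$. For edges within one question this follows from $\tau(E_q^2-E_q)\le\delta+\sqrt\delta$. If both players use these measurements on a maximally entangled state, each rejected answer pair has probability at most $8\sqrt\delta$. They lose with probability at most $8|\mathcal A|^2\sqrt\delta$, which proves the second claim. \hfill$\square$

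\medskip
For real symmetric $m\times m$ matrices $S\succ0$ and $K\succeq0$, and a projection $P$ on $\mathbb R^m\otimes\mathbb R^n$, define
\[
w(P)=\Tr(PSPS)-\Tr(PK),\qquad\omega(S,K)=\sup_{n,P}\frac{w(P)}n\ge0.
\]
Here and below, an $m\times m$ matrix acts on $\mathbb R^m\otimes\mathbb R^n$ through its tensor product with $I_n$.

\begin{Lem}\label{L:pert}
Given a graph with $m$ vertices and an integer $t\ge1$, one can compute integer matrices $S,K$ with $|\omega(S,K)-\beta|=O(1/t)$. The implied constant depends only on $m$.
\end{Lem}
\emph{Proof.} Number the vertices $1,\dots,m$. Let $\Lambda_{xx}=1-\deg x$, let $\Lambda_{xy}=t|x-y|$ on edges, and let the other entries of $\Lambda$ vanish. Take $S=\operatorname{diag}(c_0+tx)_{x=1}^m$ and $K=S^2-\Lambda$, with the integer $c_0\ge0$ large enough that $K\succeq0$. In terms of the $n\times n$ blocks of $P$,
\begin{align}
w(P)=\sum_x\Lambda_{xx}\Tr P_{xx}+2\sum_{xy\in\mathcal E}t|x-y|\Tr P_{xy}-\sum_{x<y}t^2(x-y)^2\|P_{xy}\|_F^2.\label{blocks}
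\end{align}
For projections $e_x$, put $F_{xy}=e_x(I-e_y)+(I-e_x)e_y$. Then $\Tr F_{xy}=\|F_{xy}\|_F^2=\Tr(e_x+e_y-2e_xe_y)$. Hence $n$ times the objective defining $\beta$ is
\begin{align}
\sum_x\Lambda_{xx}\Tr e_x+\sum_{xy\in\mathcal E}\|F_{xy}\|_F^2.\label{pack}
\end{align}

For the lower bound on $\omega$, let $P_0=\bigoplus_xe_x$. Let $\Phi$ have blocks $F_{xy}/|x-y|$ on edges and zero blocks elsewhere. It is symmetric, and $P_0\Phi P_0=(I-P_0)\Phi(I-P_0)=0$. Thus $\Omega=[\Phi,P_0]$ is antisymmetric and $[\Omega,P_0]=\Phi$. The projection $P=\exp(\Omega/t)P_0\exp(-\Omega/t)$ equals $P_0+\Phi/t+O(t^{-2})$ in operator norm. For this $P$, (\ref{blocks}) equals (\ref{pack}) up to $O(n/t)$.

For the upper bound, assume $w(P)\ge0$. Since $|\Tr P_{xy}|\le\sqrt n\|P_{xy}\|_F$, (\ref{blocks}) forces $\|P_{xy}\|_F=O(\sqrt n/t)$ for $x\ne y$. From $P^2=P$ we get $\Tr(P_{xx}-P_{xx}^2)=O(n/t^2)$. Round the eigenvalues of $P_{xx}$ to $\{0,1\}$ to obtain a projection $e_x$. Then
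\[
\|P_{xx}-e_x\|_F^2\le\|P_{xx}-e_x\|_1=O(n/t^2).
\]
The off-diagonal blocks of $P^2=P$ now give $\|P_{xy}-e_xP_{xy}-P_{xy}e_y\|_1=O(n/t^2)$. It follows that $e_xP_{xy}e_y$ and $(I-e_x)P_{xy}(I-e_y)$ have trace norm $O(n/t^2)$. Therefore
\[
\Tr P_{xy}=\Tr(P_{xy}F_{xy}^{\mathsf T})+O(n/t^2)\le\|P_{xy}\|_F\|F_{xy}\|_F+O(n/t^2).
\]
Using $2ab-a^2\le b^2$ on each edge bounds (\ref{blocks}) by (\ref{pack}) plus $O(n/t)$. \hfill$\square$

\subsubsection{A Gaussian Source}
Fix $S,K$ and a small rational $\ve>0$. Implied constants now depend on $S$ and $K$. Put
\[
\rho=\ve^2,\qquad\lambda=\rho^2=\ve^4,\qquad M=(I+\ve S)^{1/2}.
\]
Let $X,Y$ be jointly Gaussian standard vectors in $\mathbb R^m$ with $\E[XY^{\mathsf T}]=\rho M$. Let $Z=\ve(K/2)^{1/2}Y+N$. All noises $N,N_1,N_2$ are independent standard Gaussian vectors.

As an observation of $Y$, the vector $X$ is equivalent to $\Gamma_X^{1/2}Y$ in standard Gaussian noise. As an observation of $X$, the vector $Z$ is equivalent to $\Gamma_Z^{1/2}X$ in standard Gaussian noise. The matrices are
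\[
\Gamma_X=\rho^2M^2(I-\rho^2M^2)^{-1}=\ve^4(I+\ve S)+O(\ve^8),\qquad\Gamma_Z=\tfrac12\ve^6K+O(\ve^7).
\]

\begin{Lem}\label{L:gauss}
\begin{enumerate}
\item[(a)] Every admissible pair satisfies $\Psi(U,V)\le\frac14\ve^6n\,[\omega(S,K)+O(\ve^{1/4})]$.
\item[(b)] Let $\hat X,\hat Y$ be zero-mean functions of $X,Y$, respectively, with $\E|X-\hat X|^2\le\ve^{14}$ and $\E|Y-\hat Y|^2\le\ve^{14}$. For every $n$ and $P$, some admissible pair obtained from $\hat X^n$ and $\hat Y^n$ satisfies $\Psi(U,V)\ge\frac14\ve^6[w(P)-O(\ve n)]$.
\end{enumerate}
\end{Lem}

In the proof we drop the superscript $n$ and regard $X,Y,Z$ as vectors in $\mathbb R^{mn}$. With $\cI(V)=I(X;V)-\lambda I(Y;V)$, we have
\begin{align}
\Psi=\cI(V)-I(U;V)-I(X;Z|U).\label{split}
\end{align}
We use the identity of \cite{GSV}: the derivative of mutual information with respect to the signal-to-noise ratio is half the minimum mean square error. That error is nonincreasing in the signal-to-noise ratio. Hence, if $O=\Gamma^{1/2}\xi+N$ with $N$ independent of $(\xi,T)$,
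\begin{align}
\tfrac12\Tr\big(\Gamma\,\E\Cov(\xi|T,O)\big)\le I(\xi;O|T)\le\tfrac12\Tr\big(\Gamma\,\E\Cov(\xi|T)\big).\label{mmse}
\end{align}

\subsubsection{Converse: Proof of Lemma \ref{L:gauss}(a)}
\emph{Step 1: Helen's covariance.}
Let $X'$ be a fresh copy of $X$ given $Y$. Put
\[
V'=(V,X'),\qquad b=\E[Y|V'],\qquad B=\ve^{-1}\E[bb^{\mathsf T}].
\]
Then $\E\Cov(Y|V,X)=I-\ve B$. By (\ref{mmse}),
\[
I(X;V)=I(X;Y)-I(X;Y|V)\le\tfrac12\Tr(\Gamma_X\,\ve B).
\]
Gaussian vectors maximize entropy for a given covariance, so
\begin{align*}
I(Y;V)&\ge I(Y;V')-I(X;Y)\ge-\tfrac12\log\det(I-\ve B)-O(\ve^4n)\\
&\ge\tfrac12\ve\Tr B+\tfrac14\ve^2\Tr B^2-O(\ve^4n).
\end{align*}
Combining these bounds,
\begin{align}
\cI(V)\le\tfrac14\ve^6\big[2\Tr(SB)-\Tr B^2+O(\ve^2n)\big]\le O(\ve^6n).\label{IB}
\end{align}
This argument applies to any variable obtained from $Y$. In particular, $\cI(V')\le O(\ve^6n)$.

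We may assume $\Psi\ge0$. Then $\cI(V)\ge0$, so $\|B\|_F=O(\sqrt n)$ and $\Tr B=O(n)$. Also $I(X;V'|U)\ge I(X;V|U)\ge\lambda I(Y;V)$. Therefore
\begin{align}
I(U;V')=I(X;V')-I(X;V'|U)\le\cI(V')+\lambda I(X;Y)\le O(\ve^6n).\label{indep}
\end{align}

\medskip\noindent\emph{Step 2: Alice's covariance.}
Let $Z'$ be a fresh copy of $Z$ given $X$. Put
\[
U'=(U,Z'),\qquad a=\E[X|U'],\qquad C=\E[aa^{\mathsf T}].
\]
Then $0\preceq C\preceq I$. By (\ref{mmse}) and (\ref{indep}),
\begin{align}
I(X;Z|U)&\ge\tfrac14\ve^6\big[\Tr(K(I-C))-O(\ve n)\big],\label{eve}\\
I(U';V')&\le I(U;V')+I(X;Z)\le O(\ve^6n).\label{indep2}
\end{align}

\medskip\noindent\emph{Step 3: The two covariances are nearly orthogonal.}
Jensen's inequality gives $\log\E\exp\langle\xi,a\rangle\le|\xi|^2/2$ for every fixed vector $\xi$. Apply the variational formula for divergence, for each value of $V'$, with $\xi=\E[a|V']$. This gives
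\begin{align}
\tfrac12\E\big|\E[a|V']\big|^2\le I(U';V').\label{DV}
\end{align}
Since $\E[aX^{\mathsf T}]=C$, we can write $\E[a|X]=CX+r(X)$. Here $r$ contains only Hermite polynomials of degree at least two, and $\E|r|^2\le mn$. In an eigenbasis of $M$, conditioning on $Y$ maps each Hermite monomial of degree $k$ in $X$ to the same monomial in $Y$, multiplied by at most $(\rho\|M\|)^k$. So $\E[r|Y]$ has $L^2$ norm $O(\rho^2\sqrt n)$.

The chain $U'\to X\to Y\to V'$ is Markov, and hence $\E[a|V']=\rho CMb+\E[r|V']$. By (\ref{indep2}) and (\ref{DV}),
\[
\rho\sqrt\ve\,\|CMB^{1/2}\|_F\le O(\ve^3\sqrt n)+O(\rho^2\sqrt n).
\]
Since $M=I+O(\ve)$ and $\Tr B=O(n)$, it follows that
\begin{align}
\Tr(C^2B)=O(\ve n).\label{orth}
\end{align}

\medskip\noindent\emph{Step 4: Rounding.}
Let $P$ be the spectral projection of $C$ for the interval $[0,\ve^{1/4}]$. By (\ref{orth}), $\Tr((I-P)B)=O(\ve^{1/2}n)$. Thus
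\[
\|B-PBP\|_1\le2\|(I-P)B^{1/2}\|_F\|B^{1/2}\|_F=O(\ve^{1/4}n).
\]
Using $\Tr B^2\ge\Tr(PBP)^2$ and completing the square,
\[
2\Tr(SB)-\Tr B^2\le\Tr(PSPS)+O(\ve^{1/4}n).
\]
Finally, $I-C\succeq(1-\ve^{1/4})P$. Substituting (\ref{IB}) and (\ref{eve}) into (\ref{split}) gives
\[
\Psi\le\tfrac14\ve^6[w(P)+O(\ve^{1/4}n)].\tag*{$\square$}
\]

\subsubsection{Achievability: Proof of Lemma \ref{L:gauss}(b)}
Put $T=PSP$. Let $\Pi$ be the projection onto the range of $MP$. Since $M=I+O(\ve)$, we have $\Pi=P+O(\ve)$ in operator norm. Take
\[
V=(\ve T)^{1/2}\hat Y+N_1,\qquad U=(I-\Pi)\hat X+\sqrt\ve\,N_2.
\]
Let $U^\circ,V^\circ$ be defined in the same way from $X,Y$. We bound the three terms of (\ref{split}).

The Gaussian vectors $U^\circ$ and $V^\circ$ are independent, because $(I-\Pi)MP=0$. By convexity of divergence,
\[
I(U;V)\le D(p_{UV}\|p_{U^\circ V^\circ})\le\frac{\E|X-\hat X|^2}{2\ve}+\frac{\ve\|S\|}2\E|Y-\hat Y|^2=O(\ve^{13}n).
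\]

The quantizers act letter by letter, so the covariances of $(X,V)$ and $(X,V^\circ)$ differ by $O(\ve^7)$ in operator norm. Apply the Gaussian entropy bound to $V$ and to the error of the best linear estimate of $X$ from $V$. This gives $\cI(V)\ge\cI(V^\circ)-O(\ve^7n)$. With $B^\circ=\ve T(I+\ve T)^{-1}$,
\begin{align*}
\cI(V^\circ)&=-\tfrac12\log\det(I-\rho^2MB^\circ M)-\tfrac12\lambda\log\det(I+\ve T)\\
&\ge\tfrac12\ve^4\big[\Tr((I+\ve S)B^\circ)-\log\det(I+\ve T)\big]\\
&=\tfrac14\ve^6\big[\Tr T^2+O(\ve n)\big],
\end{align*}
where we used $\Tr(ST)=\Tr T^2=\Tr(PSPS)$.

Finally, $\E\Cov(X|U)\preceq\Cov(X-U)=P+O(\ve)$. By (\ref{mmse}),
\[
I(X;Z|U)\le\tfrac14\ve^6[\Tr(PK)+O(\ve n)].
\]
Hence $\Psi\ge\frac14\ve^6[w(P)-O(\ve n)]$. Quantizing $U$ and $V$ finely enough makes them finite-valued and changes $\Psi$ arbitrarily little. \hfill$\square$

\subsubsection{Finite Alphabets and Completion of the Proof}
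Return to single letters, and choose symmetric finite grid quantizers $q_1,q_2$. Put
\[
\hat X=q_2(X),\quad\hat Y=q_2(Y),\quad Z_1=q_1(Z),\quad\hat Z=q_1\big(\ve(K/2)^{1/2}\hat Y+N\big).
\]
Then $\hat X\to\hat Y\to\hat Z$ is a Markov chain with positive joint probabilities.

Let $(U,V)$ be admissible for this finite source. It is also admissible for the Gaussian source, and $I(\hat Y^n;V)=I(Y^n;V)$. Replace $Z$ by $Z_1$, then $Z_1$ by $\hat Z$, then $X$ by $\hat X$. The chain rule shows that the two values of $\Psi$ differ by at most $n\delta_0$, where
\[
\delta_0=I(X;Z|Z_1)+H(Z_1|\hat Z)+H(\hat Z|Z_1)+2I(X;Y|\hat X).
\]
The first term tends to zero as $q_1$ is refined and its range grows. For fixed $q_1$, the other terms tend to zero as the same is done to $q_2$.

These quantities and the mean square errors are computable from Gaussian integrals. A search therefore finds quantizers with $\delta_0<\ve^7$ that meet the hypothesis of Lemma \ref{L:gauss}(b). Next approximate $p(\hat x,\hat y)$ and $p(\hat z|\hat y)$ by positive rational distributions. By Lemma \ref{L:cont}, applied in both directions, we can do so while changing $G_\lambda$ by less than $\ve^7$. We have now computed a positive rational source $p(x,y)p(z|y)$ with
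\begin{align}
4\ve^{-6}G_\lambda=\omega(S,K)+O(\ve^{1/4}).\label{final}
\end{align}
For the Gaussian source, $I(X;Z)/I(X;Y)=O(\ve^2)$. For small $\ve$, the search can thus also enforce $I(X;Z)<\kappa I(X;Y)$ for the rational source.

Suppose the algorithm of Theorem \ref{T:hard} exists. The $k$-fold product of a source is again a permitted input, and its optimal equivocation at rate $kR$ is $k\Delta(R)$. So $\Delta(R)$ can be computed to within $c/k$ for every $k$. The function $\Delta$ is nondecreasing, and it is constant for $R\ge\log|\mathcal Y|$. By Lemma \ref{L:multi}, a finite grid of rates then determines $G_\lambda$ to any prescribed accuracy.

Given a Turing machine, form its graph. Choose $t$ in Lemma \ref{L:pert}, then $\ve$ in (\ref{final}), and then the accuracy for $G_\lambda$, so that $\beta$ is determined to within one third of the gap in Lemma \ref{L:game}. This decides whether the machine halts, a contradiction. \hfill$\square$

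\begin{thebibliography}{99}
\bibitem{Shannon} C. E. Shannon. Communication theory of secrecy systems. \emph{Bell Syst. Tech. J.}, 28, 1949.
\bibitem{Wiretap} A. D. Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.}, 54, 1975.
\bibitem{CK} I. Csisz\'ar and J. K\"orner. Broadcast channels with confidential messages. \emph{IEEE Trans. Inf. Theory}, 24, 1978.
\bibitem{TUR} R. Tandon, S. Ulukus and K. Ramchandran. Secure source coding with a helper. arXiv:0910.5759.
\bibitem{AK} R. Ahlswede and J. K\"orner. Source coding with side information and a converse for degraded broadcast channels. \emph{IEEE Trans. Inf. Theory}, 21, 1975.
\bibitem{Wyner} A. D. Wyner. On source coding with side information at the decoder. \emph{IEEE Trans. Inf. Theory}, 21, 1975.
\bibitem{PR} V. Prabhakaran and K. Ramchandran. On secure distributed source coding. \emph{IEEE Inf. Theory Workshop}, 2007.
\bibitem{GEP} D. G\"und\"uz, E. Erkip and H. V. Poor. Secure lossless compression with side information. \emph{IEEE Inf. Theory Workshop}, 2008. arXiv:0803.1195.
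\bibitem{VP} J. Villard and P. Piantanida. Secure multiterminal source coding with side information at the eavesdropper. arXiv:1105.1658.
\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. arXiv:2205.11461.
\bibitem{GaussNet} The uncomputability of Gaussian network capacity. Preprint, arXiv:2612.51166.
\bibitem{Quantum} The uncomputability of quantum capacity. Preprint, arXiv:2612.19998.
\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{MRV} L. Man\v cinska, D. E. Roberson and A. Varvitsiotis. On deciding the existence of perfect entangled strategies for nonlocal games. \emph{Chicago J. Theor. Comput. Sci.}, 2016.
\bibitem{MSSV} L. Man\v cinska, P. Spaas, T. Spirig and M. Vernooij. Gap-preserving reductions and RE-completeness of independent set games. arXiv:2505.05253.
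\bibitem{BDL} S. Bravyi, D. P. DiVincenzo and D. Loss. Schrieffer-Wolff transformation for quantum many-body systems. \emph{Ann. Phys.}, 326, 2011.
\bibitem{WW} H. S. Witsenhausen and A. D. Wyner. A conditional entropy bound for a pair of discrete random variables. \emph{IEEE Trans. Inf. Theory}, 21, 1975.
\bibitem{Marton} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inf. Theory}, 32, 1986.
\bibitem{PW} Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. \emph{IEEE Trans. Inf. Theory}, 62, 2016.
\bibitem{LiFO} C. T. Li. First-order theory of probabilistic independence and single-letter characterizations of network capacity regions. \emph{IEEE Trans. Inf. Theory}, 69, 2023.
\bibitem{MGL} A. D. Wyner and J. Ziv. A theorem on the entropy of certain binary sequences and applications: Part I. \emph{IEEE Trans. Inf. Theory}, 19, 1973.
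\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 51, 2005.
\end{thebibliography}
\end{document}
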